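\documentclass[aps,prl,reprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Infrared Freeze-in of Massive Gravitons from a Softly Broken Stress Tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A light massive graviton has been proposed as a dark matter candidate whose freeze-in is enhanced by $1/M_G^4$ and is insensitive to the reheating temperature. For a universal coupling, the enhancement is known to cancel. We show that no local coupling to Standard Model fields alone can provide both properties. Both are obtained if the graviton couples to a hidden scalar that mixes with a Higgs-portal singlet. We derive the production rate to all orders in the Standard Model couplings, and the leading relic density in closed form. In bimetric gravity, gravitons from 30 keV to 100 MeV can then be all of the dark matter, with a lifetime of order $10^{30}$ s and with all production taking place below the strong coupling scale.
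\end{abstract}

\maketitle

The dark matter (DM) density is measured precisely, $\Omega h^2\simeq0.12$~\cite{Planck}, yet all the evidence for it is gravitational. This motivates feebly interacting massive particles, which are emitted by the Standard Model (SM) bath without ever thermalizing~\cite{Hall}. Their freeze-in is of two kinds. Renormalizable couplings make it infrared (IR) dominated, so that masses and couplings fix the abundance. Higher-dimensional couplings make it ultraviolet (UV) dominated, so that the abundance depends on the unknown reheating temperature $T_{RH}$~\cite{Elahi}.

A massive graviton is expected to be of the second kind. In bimetric gravity it has been obtained from Planck-suppressed pair production~\cite{Babichev}, or from other mechanisms~\cite{AM,Chu,Kolb}. Cai, Cacciapaglia and Lee~\cite{CCL} proposed a way around this expectation. They found that quark masses enhance $q\bar q\to gG$ by $1/M_G^4$ below the electroweak scale, which would give a $T_{RH}$-independent abundance and allow DM with $M_G\lesssim1.6$~MeV. Gill, Sengupta and Williams~\cite{Gill} then showed that the enhanced terms cancel in the tree amplitude, and traced this to stress-tensor conservation. Sub-MeV gravitons continue to be studied~\cite{MPQ}, but to our knowledge no other mechanism with these two properties has been given.

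In this Letter we exclude such a mechanism for every local coupling to the SM alone, and construct one with two additional scalars. The idea is to break stress-tensor conservation only by dimensionful parameters. It is a spin-2 analog of gravitino freeze-in, where the goldstino couples through soft masses~\cite{CEH}.

We describe the graviton by a Fierz-Pauli field with the interaction
\begin{equation}
\mathcal L_{eff}=-G_{\mu\nu}J^{\mu\nu},\label{Leff}
\end{equation}
where $J^{\mu\nu}$ is a local symmetric tensor that includes the couplings. We assume radiation domination and no initial abundance. A production rate density $\gamma(T)$ then gives the yield
\begin{equation}
Y=\int_0^{T_{RH}}\frac{\gamma\,dT}{SHT},\qquad
\Omega h^2=2.74\times10^{8}\,\frac{M_GY}{\rm GeV},\label{Y}
\end{equation}
with $S=2\pi^2g_*T^3/45$, $H=\pi\sqrt{g_*/90}\,T^2/M_P$, and $M_P$ the reduced Planck mass. Freeze-in is IR dominated when $\gamma$ grows more slowly than $T^5$.

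Inverse powers of $M_G$ multiply only the divergence of the source. For a graviton of momentum $k$, the helicity amplitudes between any two matter states are (see the Supplementary material)
\begin{equation}
\begin{split}
\mathcal A_0&=\sqrt{2/3}\;k_\mu k_\nu J^{\mu\nu}/M_G^2+\dots,\\
\mathcal A_{\pm1}&=\sqrt2\;e^*_{\pm\mu}k_\nu J^{\mu\nu}/M_G+\dots,
\end{split}\label{hel}
\end{equation}
where the omitted terms, and $\mathcal A_{\pm2}$, are components of $J^{\mu\nu}$ with bounded coefficients. For a conserved source,
\begin{equation}
\sum_{\lambda=-2}^{2}|\mathcal A_\lambda|^2\le\sum_{i,j=1}^3|J^{ij}|^2 .\label{ward}
\end{equation}
The universal coupling $J^{\mu\nu}=C_HT^{\mu\nu}$ is conserved as an operator, in both phases of the electroweak theory. The cancellation of Ref.~\cite{Gill} therefore holds at every order and temperature.

What remains is $\gamma=c\,C_H^2T^6$, with $c\lesssim1$ set by the gauge couplings~\cite{GJLZ}. We trade $C_H$ for the two-photon width $\tau_{\gamma\gamma}^{-1}=C_H^2M_G^3/(80\pi)$~\cite{HLZ} and find
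\begin{equation}
\Omega_Hh^2\simeq7\times10^{-17}c\;\frac{T_{RH}}{\rm TeV}
\left(\frac{\rm MeV}{M_G}\right)^2\frac{10^{28}\,{\rm s}}{\tau_{\gamma\gamma}},\label{univ}
\end{equation}
which is negligible unless $T_{RH}$ is very large.

Non-universal couplings do give an enhancement~\cite{Art}, so one may ask whether some other choice of $J^{\mu\nu}$ rescues the proposal. By Eq.~\eqref{hel}, the helicity-0 mode $\pi$ has the vertex $\pi\,\partial_\mu\partial_\nu J^{\mu\nu}/M_G^2$. Terms of the form $\Box X$ in the double divergence are not enhanced, because $k^2=M_G^2$. Any other term, of dimension $d$, gives $\gamma\propto T^{2d-2}$ at high temperature, up to logarithms. IR dominance thus requires $d<7/2$.

Apart from the identity, the only gauge-invariant scalar operator of the SM with $d<7/2$ is $\Phi^\dagger\Phi$, where $\Phi$ is the Higgs doublet. We would therefore need
\begin{equation}
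\partial_\mu\partial_\nu J^{\mu\nu}=a\,\Phi^\dagger\Phi+b+\Box X,\qquad a\ne0 .
\end{equation}
Take the expectation value in a thermal state. Total derivatives vanish by translation invariance, so $a\langle\Phi^\dagger\Phi\rangle_T+b=0$ at every temperature. Since $\langle\Phi^\dagger\Phi\rangle_T$ grows as $T^2/6$, this forces $a=0$. Hence, \emph{for any local $J^{\mu\nu}$ built from SM fields, the $1/M_G^4$ term in the rate is either absent or UV dominated.} In particular, electroweak symmetry breaking cannot switch it on.

We now add a hidden real scalar $\phi$, with $m_\phi>M_G/2$ and with its own coupling to the graviton:
\begin{equation}
\begin{split}
\mathcal L&=\mathcal L_V+\tfrac12(\partial\phi)^2-\tfrac12m_\phi^2\phi^2-\phi\,\mathcal O,\\
J^{\mu\nu}&=C_HT^{\mu\nu}+C\,T_\phi^{\mu\nu}.
\end{split}\label{model}
\end{equation}
Here $\mathcal O$ is an operator of the visible theory $\mathcal L_V$, $T^{\mu\nu}$ is the total stress tensor, and $T^{\mu\nu}_\phi$ is that of the free field $\phi$. To lowest order in $C$ and $\mathcal O$, and to all orders in the visible couplings, the rate due to $C$ is
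\begin{equation}
\begin{split}
\gamma=\int d\Pi_k\,d\Pi_p\,\big[&(1+N_p)\,F(s_+)\,W_{\mathcal O}(k+p)\\
&+N_p\,F(s_-)\,W_{\mathcal O}(k-p)\big].
\end{split}\label{rate}
\end{equation}
The momentum and occupation number of $\phi$ are $p$ and $N_p$, $s_\pm=(k\pm p)^2$, and $d\Pi_p=d^3p/[(2\pi)^32E_p]$. The function $W_{\mathcal O}(q)\ge0$ is the thermal Wightman function for the bath to give up momentum $q$. The kernel, summed over all five helicities, is
\begin{equation}
F(s)=\frac{C^2\lambda(s)^2}{6M_G^4\,(s-m_\phi^2)^2},\label{F}
\end{equation}
with $\lambda(s)=(s-m_\phi^2-M_G^2)^2-4m_\phi^2M_G^2$. The enhancement survives because the divergence $\partial_\mu T_\phi^{\mu\nu}=-\mathcal O\,\partial^\nu\phi$ does not vanish.

Equation~\eqref{rate} also tells us which portals are IR dominated. At large $s$ we have $F\propto s^2$. An operator of UV dimension $d_{\mathcal O}$ therefore gives $\gamma\propto T^{2d_{\mathcal O}+4}$, unless $W_{\mathcal O}$ becomes concentrated at $s=0$. Unitarity requires $d_{\mathcal O}\ge1$, so the generic case is always UV dominated. For example, $\mathcal O\propto\Phi^\dagger\Phi$ gives $Y\propto T_{RH}^3$.

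The exception is an operator that becomes a free field in the UV, $\mathcal O=\Delta^2\sigma$, with $\sigma$ a singlet scalar. Let $\sigma$ interact through a term $\sigma\mathcal O'$. Its equation of motion gives
\begin{equation}
(s-m_\sigma^2)^2\,W_\sigma(q)=W_{\mathcal O'}(q),\qquad s=q^2,\label{eom}
\end{equation}
which absorbs the growth of $F$ and leaves $\gamma\propto T^{2d_{\mathcal O'}}$. The yield converges if and only if $d_{\mathcal O'}<5/2$, the same threshold as in conformal freeze-in~\cite{HKP}. Within the class \eqref{model}, the connection to the SM is therefore unique:
\begin{equation}
\begin{split}
\mathcal L_V&=\mathcal L_{SM}+\tfrac12(\partial\sigma)^2-\tfrac12m_\sigma^2\sigma^2-\sigma\mathcal O',\\
\mathcal O'&=\mu\,(\Phi^\dagger\Phi-v^2/2).
\end{split}\label{portal}
\end{equation}
This form is radiatively stable. Since $\mu$ and $\Delta^2$ are dimensionful, no quartic coupling of the singlets needs a counterterm.

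The reason for the soft behavior is visible in an identity that is exact in $\Delta^2$ and $\mu$. We write $\partial_\nu(\sigma\partial^\nu\phi)=\frac12[\Box(\sigma\phi)+\sigma\Box\phi-\phi\Box\sigma]$ and use the two field equations:
\begin{equation}
\begin{split}
\partial_\mu\partial_\nu T^{\mu\nu}_\phi=-\frac{\Delta^2}{2}\big[&\Box(\sigma\phi)+(m_\sigma^2-m_\phi^2)\,\sigma\phi\\
&+\Delta^2(\phi^2-\sigma^2)+\phi\,\mathcal O'\big].
\end{split}\label{soft}
\end{equation}
Apart from the $\Box$ term, every operator on the right has dimension at most three. The enhanced helicity-0 vertex is thus renormalizable. So is the helicity-1 vertex, which couples to $\Delta^2\sigma\,\partial^\nu\phi$.

We can now compute the relic density. For $m_\sigma>m_\phi+M_G$ and small $\mu$, the rate is dominated by the pole of $W_\sigma$, which describes the decay
\begin{equation}
\Gamma(\sigma\to\phi G)=\frac{C^2\Delta^4\,\lambda(m_\sigma^2)^{5/2}}
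{96\pi M_G^4\,m_\sigma^3\,(m_\sigma^2-m_\phi^2)^2}.\label{width}
\end{equation}
With both scalars in equilibrium and constant $g_*$, the integral \eqref{Y} can be done with full Bose statistics:
\begin{equation}
Y_{\rm IR}=\frac{405\sqrt{10}}{8\pi^4}\,\frac{Z\,\Gamma M_P}{g_*^{3/2}m_\sigma^2},\qquad
Z=\sum_{a\ge1,\,b\ge0}\frac{m_\sigma^5}{m_{ab}^5},\label{YIR}
\end{equation}
where $m_{ab}^2=(a+b)(am_\sigma^2+bm_\phi^2)-abM_G^2$. If $\phi$ is not populated, only $b=0$ contributes and $Z=\zeta(5)\simeq1.04$. For $M_G\ll m_\sigma-m_\phi$ and $r=m_\phi^2/m_\sigma^2$, we obtain
\begin{equation}
\Omega_{\rm IR}h^2=3.6\times10^{24}\;\frac{Z(1-r)^3}{g_*^{3/2}}\;
\frac{C^2\Delta^4m_\sigma}{M_G^3}.\label{OIR}
\end{equation}
This has the scaling $C^2/M_G^3$ sought in Ref.~\cite{CCL}, and it does not contain $T_{RH}$.

The UV contribution is under control. Equation~\eqref{eom} implies that the full rate \eqref{rate} grows at most as $T^4$, so the yield approaches its limit as $1/T_{RH}$. The non-pole part of $W_\sigma$ is suppressed by $\mu^2/m_\sigma^2$. The only single-graviton contribution that grows with $T_{RH}$ is the universal one, Eq.~\eqref{univ}. Its interference with Eq.~\eqref{rate} is at most twice the geometric mean of the two.

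We next embed these couplings in the bimetric theory of Hassan and Rosen~\cite{dRGT,HR}. The visible fields live on the metric $g$, and $\phi$ lives on the metric $f$:
\begin{equation}
\begin{split}
\mathcal L={}&\mathcal L_{EH}(g;M_g)+\mathcal L_{EH}(f;M_f)\\
&+\sqrt{-g}\,\mathcal L_V(g)+\sqrt{-f}\,\mathcal L_\phi(f)\\
&-\sqrt{-g}\,\Big[\sum_{n=0}^4\beta_ne_n\big(\sqrt{g^{-1}f}\big)+\Delta^2\sigma\phi\Big].
\end{split}\label{bi}
\end{equation}
The $e_n$ are the elementary symmetric polynomials, and the $\beta_n$ are chosen to give a flat vacuum with graviton mass $M_G$. Each kinetic term involves one metric only. The mixing is a field-dependent $\beta_0$, of the kind used in mass-varying massive gravity~\cite{HPZ}.

Let $\alpha=M_f/M_g$ and $M_P^2=M_g^2+M_f^2$. In terms of the massless mode $h$ and the massive mode $G$, the metrics are $g=\eta+2(h-\alpha G)/M_P$ and $f=\eta+2(h+G/\alpha)/M_P$~\cite{Babichev}. This reproduces Eq.~\eqref{model}, with
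\begin{equation}
C_H=-\frac{\alpha}{M_P},\qquad C=\frac{1+\alpha^2}{\alpha M_P}.
\end{equation}
We treat Eq.~\eqref{bi} as an effective theory below its strong coupling scale $\Lambda_3=(M_G^2/C)^{1/3}$~\cite{FT}. The mixing does not lower this scale, as shown in the Supplementary material.

For small $\alpha$, production is strong and decay is weak. The two are related by
\begin{equation}
\frac{C^2}{M_G^3}=\frac{(1+\alpha^2)^2\,\tau_{\gamma\gamma}}{80\pi M_P^4},
\end{equation}
and Eq.~\eqref{OIR} becomes
\begin{equation}
\begin{split}
\Omega_{\rm IR}h^2\simeq{}&0.12\,(1+\alpha^2)^2\left(\frac{80}{g_*}\right)^{3/2}\\
&\times\frac{Z(1-r)^3\Delta^4m_\sigma}{0.137\ {\rm GeV}^5}\;\frac{\tau_{\gamma\gamma}}{10^{30}\,{\rm s}}.
\end{split}\label{main}
\end{equation}
The graviton mass has dropped out for $\alpha\ll1$, and the abundance increases with the lifetime. In Ref.~\cite{CCL} it scaled as $1/(M_G^6\tau)$, which was the origin of the ceiling at 1.6~MeV. Here the lifetime bound imposes no such ceiling. Instead, the relic density predicts the strength of the photon line at $E_\gamma=M_G/2$ from the scalar parameters.

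As a benchmark we take $m_\sigma=12$~GeV and $m_\phi=6$~GeV, for which $Z\simeq1.20$ and $g_*\simeq80$. We require $\tau_{\gamma\gamma}=10^{30}$~s, well above the limit of $10^{27}$~s adopted in Ref.~\cite{CCL} from x-ray and gamma-ray data~\cite{Essig}. The observed abundance then follows for $\Delta^2\simeq0.15\ {\rm GeV}^2$, that is, for a mixing angle $\theta=\Delta^2/(m_\sigma^2-m_\phi^2)\simeq1.4\times10^{-3}$. Table~\ref{tab} lists three solutions. The lightest is twice the Lyman-$\alpha$ limit of about 15~keV for freeze-in by decays~\cite{Decant}.

\begin{table}[t]
\caption{Solutions with $\Omega h^2=0.12$ and $\tau_{\gamma\gamma}=10^{30}$~s for the benchmark. The last column estimates the highest reheating temperature at which Eq.~\eqref{main} holds, for $\kappa$ from 1 to 0.03.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$M_G$&$\alpha$&$\Delta^2$ [GeV$^2$]&$\Lambda_3$ [TeV]&$T_*$ [GeV]\\ \hline
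30 keV&0.19&0.145&0.74&80--230\\
1 MeV&$1.0\times10^{-3}$&0.150&1.3&140--380\\
100 MeV&$1.0\times10^{-6}$&0.150&2.9&270--730
\end{tabular}
\end{ruledtabular}
\end{table}

We choose the Higgs mixing $\theta_h=\mu v/m_h^2=10^{-2}$, which collider searches allow at these masses~\cite{Winkler}. The $\tau^+\tau^-$ channel alone gives $\phi$ a width
\begin{equation}
\theta^2\theta_h^2\,\frac{m_\tau^2m_\phi}{8\pi v^2}\Big(1-\frac{4m_\tau^2}{m_\phi^2}\Big)^{3/2}\simeq10^{-15}\ {\rm GeV},
\end{equation}
to be compared with $H\simeq4\times10^{-17}$~GeV at $T=m_\phi$. The width of $\sigma$ is much larger. Both scalars are thus in equilibrium during production, and both disappear long before nucleosynthesis. Higgs decays add a fraction $\theta_h^2m_h/[m_\sigma(1-r)^3]<1\%$ to the yield.

Two further effects limit the result, and we evaluate them by power counting only. The first is the coupling to photons induced by $C$. It needs two insertions of each mixing, a scalar loop and a charged loop. Even with order-one Yukawa couplings, $\delta C_H/C\sim\theta^2\theta_h^2\alpha_{em}/(4\pi)^3\sim10^{-15}$. This is far below $|C_H|/C\simeq\alpha^2\gtrsim10^{-12}$ throughout Table~\ref{tab}.

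The second is pair production, $\sigma\phi\to GG$, which is UV dominated. Its squared amplitude has the form $\kappa^2\Delta^4s^4/\Lambda_3^{12}$, where $\kappa$ depends on the $\beta_n$ and the contact vertex alone gives $\kappa\simeq0.03$. For the benchmark it adds less than $10\%$ to the yield if $T_{RH}$ is below
\begin{equation}
T_*\simeq0.2\,\kappa^{-2/7}\big(m_\sigma\Lambda_3^6\big)^{1/7}.\label{Tstar}
\end{equation}
The abundance is therefore insensitive to reheating for $2m_\sigma\lesssim T_{RH}\lesssim T_*$. This window is finite, and it widens for lighter scalars. Its upper end is within about an order of magnitude of $\Lambda_3$, above which the theory makes no prediction. In the whole window, Eq.~\eqref{univ} contributes less than $10^{-14}$ to $\Omega h^2$.

In summary, a $1/M_G^4$ enhancement of graviton freeze-in cannot be IR dominated in the SM, whatever the local coupling. It is IR dominated when the graviton couples to a hidden scalar whose stress tensor is broken softly, by mass mixing with a Higgs-portal singlet. We have given the rate of this process to all orders in the visible couplings, and its relic density in closed form. In bimetric gravity it produces the observed DM for graviton masses from 30~keV to at least 100~MeV, below the strong coupling scale. The mechanism requires two new scalars, and we have not embedded it in a warped extra dimension.

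\onecolumngrid
\appendix
\section{Supplementary material: Amplitudes and Rates for Graviton Production}

\emph{Helicity amplitudes.} We use signature $(+,-,-,-)$ and take $k=(\omega,0,0,|\mathbf k|)$. The longitudinal polarization vector is
\begin{equation}
e_L=\frac{(|\mathbf k|,0,0,\omega)}{M_G}=\frac{k}{M_G}-M_G\,w,\qquad
w=\frac{(1,0,0,-1)}{\omega+|\mathbf k|}.
\end{equation}
With $P^{\mu\nu}=-\eta^{\mu\nu}+k^\mu k^\nu/M_G^2$, the polarization tensors are $e_\pm e_\pm$, $(e_\pm e_L+e_Le_\pm)/\sqrt2$ and $(3e_Le_L-P)/\sqrt6$. Let $J^{\mu\nu}$ denote a matrix element with momentum transfer $k$, and let $D^\mu=k_\nu J^{\mu\nu}$. Substitution gives $\mathcal A_{\pm2}=e_\pm^*\cdot J\cdot e_\pm^*$ and
\begin{equation}
\mathcal A_{\pm1}=\sqrt2\,e_\pm^*\cdot\Big(\frac{D}{M_G}-M_G\,J\cdot w\Big),\qquad
\mathcal A_0=\frac1{\sqrt6}\Big(\frac{2\,k\cdot D}{M_G^2}-6\,w\cdot D+J^\mu_{\ \mu}+3M_G^2\,w\cdot J\cdot w\Big).
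\end{equation}
All components of $M_Gw^\mu$ and of $w^\mu k^\nu$ are at most one in modulus. This proves Eq.~\eqref{hel}.

The five tensors are orthonormal in the space of $3\times3$ matrices spanned by $e_1,e_2,e_L$. Hence $\sum_\lambda|\mathcal A_\lambda|^2\le\sum_{a,b}|e_a\cdot J\cdot e_b|^2$. If $D=0$, then $\omega J^{0\nu}=|\mathbf k|J^{3\nu}$, and so $e_{L\mu}J^{\mu\nu}=-(M_G/\omega)J^{3\nu}$. Each longitudinal index thus supplies a factor $M_G/\omega\le1$, which proves Eq.~\eqref{ward}.

\emph{Production rate.} The graviton polarization $\epsilon_{\mu\nu}$ is transverse and traceless, so only the term $\partial^\mu\phi\,\partial^\nu\phi$ of $T_\phi^{\mu\nu}$ contributes. At zeroth order in $\mathcal O$, this operator has no matrix element with $0<k^2<4m_\phi^2$. The leading rate is therefore the square of the first-order amplitude.

At first order, the bath makes an arbitrary transition $i\to f$ and creates a virtual $\phi$ of momentum $q$. This either turns into $\phi(p)+G(k)$, with $q=k+p$, or fuses with a real $\phi(p)$ into $G(k)$, with $q=k-p$. In both cases, up to a phase,
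\begin{equation}
\mathcal A_\lambda=\frac{2C\,\epsilon^{\lambda*}_{\mu\nu}p^\mu p^\nu}{q^2-m_\phi^2}\,\langle f|\mathcal O(0)|i\rangle .
\end{equation}
The polarization sum is $\frac12(P_{\mu\alpha}P_{\nu\beta}+P_{\mu\beta}P_{\nu\alpha})-\frac13P_{\mu\nu}P_{\alpha\beta}$. It gives
\begin{equation}
\sum_\lambda|\epsilon^\lambda_{\mu\nu}p^\mu p^\nu|^2=\frac23\,(p\cdot P\cdot p)^2,\qquad
p\cdot P\cdot p=\frac{(p\cdot k)^2}{M_G^2}-m_\phi^2=\frac{\lambda(s_\pm)}{4M_G^2}.
\end{equation}
Therefore $\sum_\lambda|\mathcal A_\lambda|^2=F(q^2)\,|\langle f|\mathcal O|i\rangle|^2$, with $F$ as in Eq.~\eqref{F}. We now sum over the exact states of the visible theory, with Boltzmann weights $\rho_i$, and define
\begin{equation}
W_{\mathcal O}(q)=\sum_{i,f}\rho_i\,|\langle f|\mathcal O(0)|i\rangle|^2\,(2\pi)^4\delta^4(P_i-P_f-q).
\end{equation}
Including the factors $1+N_p$ for emission and $N_p$ for absorption gives Eq.~\eqref{rate}. The graviton occupation can be neglected, since $Y\le1.5\times10^{-5}$ for $M_G\ge30$~keV.

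\emph{High-temperature behavior.} Since $p\cdot k\ge m_\phi M_G$, we have
\begin{equation}
|s_\pm-m_\phi^2|=|2p\cdot k\pm M_G^2|\ge2p\cdot k\,\Big(1-\frac{M_G}{2m_\phi}\Big),\qquad 0\le\lambda(s_\pm)\le4(p\cdot k)^2 .
\end{equation}
The kernel therefore has no pole in the integration region, and
\begin{equation}
F(s)\le\frac{C^2\,(s-m_\phi^2)^2}{6M_G^4\,(1-M_G/2m_\phi)^4}.
\end{equation}
At zeroth order in $\Delta^2$, the field equation is $(\Box+m_\sigma^2)\sigma=-\mathcal O'$. Its matrix elements give Eq.~\eqref{eom}, and hence
\begin{equation}
(s-m_\phi^2)^2\,W_\sigma\le2\,(m_\sigma^2-m_\phi^2)^2\,W_\sigma+2\mu^2\,W_{\Phi^\dagger\Phi}.
\end{equation}
The measure in Eq.~\eqref{rate} has dimension four, while $W_\sigma$ and $W_{\Phi^\dagger\Phi}$ have dimensions $-2$ and $0$. When $T$ exceeds all masses, the two terms therefore scale as $T^2$ and $T^4$, up to logarithms. The integrand of Eq.~\eqref{Y} falls at least as $T^{-2}$.

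\emph{Relic yield.} The pole term is $W_{\mathcal O}=2\pi\Delta^4\,n_B(q^0)\,\delta(q^2-m_\sigma^2)$ for $q^0>0$, where $n_B$ is the Bose distribution. It contributes only to emission, because $s_-\le(m_\phi-M_G)^2<m_\sigma^2$. Two-body phase space gives $\Gamma=\Delta^4F(m_\sigma^2)\,\lambda^{1/2}/(16\pi m_\sigma^3)$, which is Eq.~\eqref{width}. With brackets denoting the average over the decay direction,
\begin{equation}
\gamma=2m_\sigma\Gamma\int d\Pi_q\,\big\langle n_B(q^0)\,[1+n_B(p^0)]\big\rangle
=2m_\sigma\Gamma\sum_{a\ge1,\,b\ge0}\int d\Pi_q\,\big\langle e^{-(aq+bp)^0/T}\big\rangle .
\end{equation}
Since $2q\cdot p=m_\sigma^2+m_\phi^2-M_G^2$, the vector $aq+bp$ has the fixed mass $m_{ab}$.

The integral over $q$ and the decay direction is an integral over the Lorentz group, with its invariant measure. In the rest frame of $\sigma$, the unit vectors $q/m_\sigma$ and $(aq+bp)/m_{ab}$ differ by a fixed boost, which leaves this measure unchanged. They therefore have the same distribution on the unit hyperboloid, and
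\begin{equation}
\int d\Pi_q\,\big\langle e^{-(aq+bp)^0/T}\big\rangle=\frac{m_\sigma^2\,T}{4\pi^2m_{ab}}\,K_1\Big(\frac{m_{ab}}{T}\Big).
\end{equation}
Using $SH\propto T^5$ and $\int_0^\infty x^3K_1(x)\,dx=3\pi/2$, we find
\begin{equation}
Y_{\rm IR}=\frac{3}{4\pi}\,\frac{Z\,\Gamma\,m_\sigma^3}{(SH)_{T=m_\sigma}},
\end{equation}
which is Eq.~\eqref{YIR}. For $r=1/4$ and $M_G\to0$, the terms with $b=0$ sum to $1.037$. The terms with $b\ge1$ sum to $0.139$ for $a=1$, to $0.015$ for $a=2$, and to $0.006$ for $a\ge3$. This gives $Z\simeq1.20$.

\emph{Nonlinear vertices and pair production.} We introduce the St\"uckelberg fields as a change of coordinates $x\to x+\xi$ in the $f$ sector~\cite{AGS}. Since $f-g=2CG$, their helicity-0 part is $\xi^\mu=\sqrt{2/3}\,\partial^\mu\pi/\Lambda_3^3$. The action of $\phi$ on the metric $f$ is invariant under this change, so the only new vertices come from the mixing:
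\begin{equation}
-\Delta^2\sigma(x)\,\phi(x+\xi)=-\Delta^2\sigma\sum_{n\ge0}\frac1{n!}\,\xi^{\mu_1}\cdots\xi^{\mu_n}\,\partial_{\mu_1}\cdots\partial_{\mu_n}\phi .
\end{equation}
At energy $E$, the $n$th term has dimensionless strength $(\Delta^2/E^2)(E/\Lambda_3)^{3n}$. All of these terms are weak below $\Lambda_3$.

The term $n=1$ gives $|\mathcal A|^2=\frac23\Delta^4(p\cdot k)^2/\Lambda_3^6$. This equals $\Delta^4F$ in the limit $M_G\to0$ at fixed $\Lambda_3$, which is an independent check of Eq.~\eqref{F}.

The term $n=2$ gives the amplitude $\Delta^2tu/(6\Lambda_3^6)$ for $\sigma\phi\to\pi\pi$. Since $\langle t^2u^2\rangle=s^4/30$, it corresponds to $\kappa^2=1/1080$. Exchange diagrams with cubic graviton vertices are of the same order and depend on the $\beta_n$. We have not computed them, and we vary $\kappa$ up to one to represent them. With Boltzmann statistics and both scalars in equilibrium, the rate and yield are
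\begin{equation}
\gamma_2=\frac{T}{512\pi^5}\int_0^\infty ds\,\sqrt s\,K_1\Big(\frac{\sqrt s}{T}\Big)\frac{\kappa^2\Delta^4s^4}{\Lambda_3^{12}}
=\frac{5760}{\pi^5}\,\frac{\kappa^2\Delta^4T^{12}}{\Lambda_3^{12}},\qquad
Y_2=\frac{\gamma_2}{7SH}\Big|_{T_{RH}} .
\end{equation}
Neglecting the change in $g_*$, which is conservative, we obtain
\begin{equation}
\frac{Y_2}{Y_{\rm IR}}=\frac{737280}{7\pi^3}\,\frac{\kappa^2}{Z(1-r)^3}\,\frac{T_{RH}^7}{m_\sigma\Lambda_3^6}.
\end{equation}
Setting this ratio to $0.1$ gives Eq.~\eqref{Tstar}.

Pair production that does not involve the mixing has amplitudes at most of order $M_G^2s^2/\Lambda_3^6$, the $E^4$ growth found for minimally coupled matter in Ref.~\cite{FI}. It is subleading in Table~\ref{tab}, where $M_G^2\ll\Delta^2$. Finally, the same vertices give thermal corrections to the helicity-0 kinetic term of relative size $(\Delta^4T^2+M_G^2T^4)/\Lambda_3^6\ll1$, and $H\ll M_G$ throughout. The flat-space graviton states used above therefore apply in the plasma.

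\end{document}
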